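\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Res}{Res}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title{Optimal local inequalities at non-Gorenstein\\ terminal 3-fold singularities}
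\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the analogue of the $4n^2$-inequality for every type of non-Gorenstein terminal 3-fold singularity. First, we prove a form of inversion of adjunction for the general elephant which keeps track of the fractional part of the anticanonical class. Next, we deduce a lower bound for the self-intersection of a non-canonical mobile linear system. The constant is given by one formula in the root system of the elephant, and no $\Q$-factoriality is needed. Finally, we show that the constant is optimal for each type. Together with the known Gorenstein cases, this gives optimal local inequalities for all types of terminal 3-fold singularities.
\end{abstract}

\tableofcontents

\section{Introduction}

To prove that a Fano 3-fold $X$ is birationally rigid, one has to control the points at which a pair $(X,\frac1n\M)$ fails to be canonical, where $\M$ is a mobile linear system. The basic tool at a smooth point $P$ is the \emph{$4n^2$-inequality}: if $P$ is a non-canonical centre, then $\mult_P(D_1\cdot D_2)>4n^2$ for general $D_1,D_2\in\M$. It goes back to Iskovskikh and Manin \cite{IM71}, see \cite{Puk00,Cor00}.

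The Fano 3-folds of Mori theory have terminal singularities, so one wants such an inequality at every terminal point. The Gorenstein case has recently been completed. Krylov, Okada, Paemurru and Park proved the $2n^2$-inequality for $cA_1$-points \cite{KOPP24}. Krylov, Okada and Paemurru proved the $4n^2/(k+1)$-inequality for $cA_k$-points \cite{KOP25}. Chang, Chen and Okada treated $cD$- and $cE$-points and showed that all these inequalities are optimal \cite{CCO26}.

At a non-Gorenstein point $P$, the natural quantity is the multiplicity $\mu_P(D_1,D_2)$ of the cycle $D_1\cdot D_2$ on the index one cover, see Definition~\ref{def:mu}.

\begin{problem}\label{pro:main}
For each type of non-Gorenstein terminal point $P\in X$, find the largest constant $\kappa$ such that $\mu_P(D_1,D_2)>\kappa n^2$ whenever $(X,\frac1n\M)$ is not canonical at $P$.
\end{problem}

For cyclic quotient singularities, the answer follows from a theorem of Kawamata \cite{Kaw96}. At other points, \cite[Theorem~4.3]{KOP25} gives a lower bound when the pair is known to be non-canonical at the exceptional divisor of a given weighted blowup. Divisorial contractions to such points were classified, in long lists, by Hayakawa and Kawakita, see in particular \cite{Hay99,Hay00,Kaw05}. To our knowledge, the constants in Problem~\ref{pro:main} have not been determined beyond the quotient case.

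Theorems~\ref{thm:main} and~\ref{thm:optimal} solve Problem~\ref{pro:main} completely. The answer is in Table~\ref{tab:main}. There $r$ is the index, $S$ is the general elephant through $P$ and $S^\sharp$ is its preimage in the index one cover. In the first row, $\alpha$ is the weight in Theorem~\ref{thm:class}, and the minimum is over the integers $0<i<rk$ with $i\equiv\alpha \pmod r$.

\begin{table}[h!]
\centering
\caption{Optimal constants at non-Gorenstein terminal points\label{tab:main}}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccccc}
\toprule
type & $S^\sharp$ & $S$ & range & $\kappa$\\
\midrule
$cA/r$ & $A_{k-1}$ & $A_{rk-1}$ & $k\ge1$ & $\min_i\, k/\bigl(i(rk-i)\bigr)$\\
$cAx/2$ & $A_{2m-5}$ & $D_m$ & $m\ge4$ & $2/m$\\
$cAx/4$ & $A_{m-3}$ & $D_m$ & $m\ge5$ odd & $1/m$\\
$cD/2$ & $D_{m/2+1}$ & $D_m$ & $m\ge6$ even & $1/(2m-6)$\\
$cD/3$ & $D_4$ & $E_6$ & & $1/10$\\
$cE/2$ & $E_6$ & $E_7$ & & $1/15$\\
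\bottomrule
\end{tabular}
\end{table}

All six rows are instances of the formula
\[
\kappa=\frac1{r\Omega}.
\]
Here $\Omega$ is the largest diagonal entry of the inverse Cartan matrix of $S$ among the vertices at which $-K_X|_S$ has order $1/r$ modulo $\Z$, see Lemma~\ref{lem:omega}. As an application, Corollary~\ref{cor:exclude} gives a numerical criterion for a non-Gorenstein point of a Fano 3-fold not to be a maximal centre.

Optimality is meant for each row of Table~\ref{tab:main} and each value of its parameters. A particular germ may satisfy a stronger inequality, and we do not answer the following finer question.

\begin{question}
Is there a closed formula for the optimal constant of an individual terminal germ?
\end{question}

The proofs build on Corti's idea of restricting to a surface by inversion of adjunction \cite{Cor00}, which is also the method of \cite{CCO26}. Used directly, it gives for example $1/18$ at a $cD/3$-point, instead of $1/10$. The loss is recovered in Lemma~\ref{lem:adj}, which carries the fractional parts through the adjunction. Apart from Kawamata's theorem, we use no classification of divisorial contractions.

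\section{Preliminaries}

\begin{notation}
We work over $\C$. Throughout, $P\in X$ is a terminal point of index $r\ge2$ on an algebraic 3-fold. We shrink $X$ around $P$ whenever needed, so that $X\setminus\{P\}$ is smooth. The index one cover is denoted
\[
\pi\colon (P^\sharp\in X^\sharp)\to(P\in X).
\]
It is cyclic of degree $r$ and \'etale outside $P$. A \textbf{general elephant} $S$ is the divisor of a general linear combination of local generators of $\mathcal O_X(-K_X)$. Its preimage $S^\sharp:=\pi^*S$ is a Cartier divisor.

For a prime divisor $E$ over a normal $\Q$-Gorenstein variety, $a(E)$ is its discrepancy and $A(E):=1+a(E)$ is its log discrepancy. A linear system $\M$ of $\Q$-Cartier Weil divisors is \textbf{mobile} if it has no fixed components. We write $\ord_E\M$ for the least order along $E$ of a member, and use it to define the singularities of pairs involving $\M$. The pair $(X,\frac1n\M)$ is \textbf{not canonical at $P$} if $\ord_E\M>n\,a(E)$ for some exceptional divisor $E$ whose centre contains $P$.

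For $N\gg0$, replacing $c\M$ by $c/N$ times the sum of $N$ general members does not affect whether a pair is lc, klt or plt. The \textbf{order} of a Du Val singularity is the order of its local fundamental group. It is $k+1$, $4(m-2)$, $24$, $48$, $120$ for $A_k$, $D_m$, $E_6$, $E_7$, $E_8$, respectively. A smooth point counts as $A_0$.
\end{notation}

\begin{definition}\label{def:mu}
For effective $\Q$-Cartier divisors $D_1,D_2$ on $X$ without common components, put
\[
\mu_P(D_1,D_2):=\mult_{P^\sharp}(\pi^*D_1\cdot\pi^*D_2).
\]
\end{definition}

Let $T$ be an effective Cartier divisor through $P^\sharp$ containing no component of this cycle. Then $\mu_P(D_1,D_2)\le(\pi^*D_1\cdot\pi^*D_2\cdot T)_{P^\sharp}$, with equality if $T$ is a general hyperplane section through $P^\sharp$.

We need the following part of the classification of terminal singularities.

\begin{theorem}[{\cite{Mor85}, \cite[(6.1), (6.4)]{Rei87}}]\label{thm:class}
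The point $P$ is of one of the six types in Table~\ref{tab:main}, and $S^\sharp$ and $S$ have the Du Val singularities listed there. Moreover, in suitable analytic coordinates:
\begin{enumerate}
\item For type $cA/r$, the surface $S^\sharp$ is $\{xy+t^k=0\}$. The covering group acts on $(x,y,t)$ with weights $(\alpha,-\alpha,0)$, where $\gcd(\alpha,r)=1$, and on an equation of $S^\sharp\subset X^\sharp$ with weight $1$. The point $P$ is a cyclic quotient singularity if and only if $k=1$.
\item For type $cAx/2$, the cover $X^\sharp$ is $\{x^2+y^2+g(z,t)=0\}$ with $g\in(z,t)^4$. The covering group acts on $(x,y,z,t)$ with weights $(0,1,1,1)$.
\end{enumerate}
\end{theorem}

In particular, $(X,S)$ is plt by inversion of adjunction \cite[Theorem~5.50]{KM98}.

\begin{theorem}[{\cite{Kaw96}, see also \cite[\S3.4]{CPR00}}]\label{thm:kawamata}
Let $P$ be a terminal cyclic quotient singularity and let $\M$ be mobile. If $(X,\frac1n\M)$ is not canonical at $P$, then $\ord_E\M>n/r$ for the exceptional divisor $E$ of the Kawamata blowup of $P$. This divisor has discrepancy $1/r$.
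\end{theorem}

The next two lemmas are well known. The first is a special case of Liu's inequality for normalised volumes \cite{Liu18}.

\begin{lemma}\label{lem:surface}
Let $Q\in T$ be a Du Val singularity of order $g$. Let $L_1,L_2$ be effective Cartier divisors on $T$ without common components, and let $F$ be a divisor over $T$ with centre $Q$. Then
\[
\min_j\,(\ord_F L_j)^2\le\frac{g\,A(F)^2}{4}\,(L_1\cdot L_2)_Q .
\]
\end{lemma}

\begin{proof}
For $g=1$ this is the inequality $\operatorname{lct}(\mathfrak a)^2e(\mathfrak a)\ge4$ for the ideal $\mathfrak a$ of $L_1\cap L_2$, see \cite[Theorem~3.1]{Cor00} or \cite{dFEM04}. In general, pull back to the smooth cover of degree $g$. The intersection number is multiplied by $g$, and an extension of the valuation $\ord_F$ has log discrepancy $A(F)$.
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $Q\in V$ be a terminal 3-fold point. Let $T\ni Q$ be a $\Q$-Cartier prime divisor with a Du Val singularity of order $g$ at $Q$. Let $D_1,D_2$ be effective principal divisors with $D_1\cap D_2\cap T=\{Q\}$, and let $\M$ be the pencil they span. If $c>0$ and $(V,T+c\M)$ is not lc at $Q$, then
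\[
(D_1\cdot D_2\cdot T)_Q>\frac4{c^2g}.
\]
\end{lemma}

\begin{proof}
Otherwise $(T,c\M|_T)$ is lc near $Q$ by Lemma~\ref{lem:surface}, so $(T,c'\M|_T)$ is klt for all $0\le c'<c$. By \cite[Theorem~5.50]{KM98}, $(V,T+c'\M)$ is plt at $Q$. Letting $c'$ tend to $c$ gives a contradiction.
\end{proof}

\section{Fractional parts on the elephant}

Let $\tilde S\to S$ be the minimal resolution, with exceptional curves $C_i$. On $\bigoplus\mathbb R C_i$ we use the positive definite form $\langle Z,Z'\rangle:=-Z\cdot Z'$. Let $\omega_i$ be the basis dual to the $C_i$. Thus the coefficient of $C_i$ in a cycle $Z$ is $\langle Z,\omega_i\rangle$, and $(\langle\omega_i,\omega_j\rangle)$ is the inverse Cartan matrix.

\begin{definition}\label{def:lambda}
Choose a Weil divisor $S'\sim S$ on $X$ whose support does not contain $S$, and put $L:=S'|_S$. For a divisor $C$ over $S$ with centre $P$, define
\[
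\lambda(C)\in\{1/r,\,2/r,\,\ldots,\,1\}\qquad\text{by}\qquad\lambda(C)\equiv\ord_C L\pmod\Z .
\]
This does not depend on $S'$. Put
\[
\lambda_i:=\lambda(C_i),\qquad
\Omega:=\max\bigl\{\,|\omega_i|^2 \bigm| \lambda_i=1/r\,\bigr\}.
\]
\end{definition}

The analytic class group of $P\in S$ is $\bigoplus\Z\omega_i/\bigoplus\Z C_i$. The class of $L$ has order $r$, and its cyclic cover is $S^\sharp\to S$. Modulo $\Z$, the $\lambda_i$ are the coefficients of any weight representing this class.

\begin{lemma}\label{lem:omega}
There is an $i$ with $\lambda_i=1/r$. The constant in Table~\ref{tab:main} is $\kappa=1/(r\Omega)$, and for every $i$ we have
\begin{equation}\label{eq:omega}
|\omega_i|^2\le(r\lambda_i)^2\,\Omega .
\end{equation}
For type $cA/r$ with $k\ge2$, we also have $\kappa\le16/(3r^2k)$.
\end{lemma}

\begin{proof}
Note that \eqref{eq:omega} holds as soon as $|\omega_i|^2\le4\Omega$ for all $i$.

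\emph{Type $cA/r$.} Number the curves so that $\ord_{C_i}(x^r)=i$ for $0<i<rk$. Since $x$ has weight $\alpha$, we have $i\equiv\alpha\, r\lambda_i\pmod r$. So $\lambda_i=1/r$ exactly when $i\equiv\alpha$. As $|\omega_i|^2=i(rk-i)/(rk)$, this gives the value of $\kappa$.

If $k\ge2$, choose $i\equiv\alpha$ with $|i-rk/2|\le r/2$. Then
\[
\Omega\ge\frac{r(k^2-1)}{4k}\ge\frac{3rk}{16}.
\]
This proves the last assertion, and shows that $|\omega_j|^2\le rk/4\le4\Omega$ for all $j$.

If $k=1$, we may exchange $x$ and $y$ to have $0<\alpha\le r/2$. Put $e:=r\lambda_i$. We need $i(r-i)\le e^2\alpha(r-\alpha)$. If $e\alpha<r$, then $i=e\alpha$ and this is clear. Otherwise $i(r-i)\le r^2/4\le e\alpha(r-\alpha)$.

\emph{Elephants of type $D_m$.} Let $C_1,\ldots,C_{m-2}$ form a chain, with $C_{m-1}$ and $C_m$ meeting $C_{m-2}$. Then $|\omega_i|^2=i$ for $i\le m-2$, and $|\omega_{m-1}|^2=|\omega_m|^2=m/4$. The non-zero classes are represented by
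\[
\omega_1=\sum_{i\le m-2}C_i+\tfrac12C_{m-1}+\tfrac12C_m,\qquad
\omega_m=\sum_{i\le m-2}\tfrac i2C_i+\tfrac{m-2}4C_{m-1}+\tfrac m4C_m,
\]
and the mirror image $\omega_{m-1}$ of $\omega_m$. The double cover of type $A$ belongs to $\omega_1$, after renumbering if $m=4$. For even $m\ge6$, the two double covers of type $D$ belong to $\omega_{m-1}$ and $\omega_m$. Hence:
\begin{itemize}
\item for $cAx/2$, we have $\lambda_i=1/2$ exactly for $i\in\{m-1,m\}$, so $\Omega=m/4$;
\item for $cAx/4$, the class of $L$ is $\omega_{m-1}$ or $\omega_m$, and $\lambda_i=1/4$ for just one $i$, which is $m-1$ or $m$, so $\Omega=m/4$;
\item for $cD/2$, we have $\lambda_i=1/2$ for the odd $i\le m-3$ and for one of $m-1,m$, so $\Omega=m-3$.
\end{itemize}
In each case $\max_i|\omega_i|^2=m-2\le4\Omega$.

\emph{Elephants of types $E_6$ and $E_7$.} We list the vertices along the longest chain, followed by the remaining vertex. Up to the symmetry of $E_6$, the inverse Cartan matrices give
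\[
\begin{aligned}
cD/3:&\quad(\lambda_i)=(\tfrac13,\tfrac23,1,\tfrac13,\tfrac23;\,1),&
(|\omega_i|^2)&=(\tfrac43,\tfrac{10}3,6,\tfrac{10}3,\tfrac43;\,2),\\
cE/2:&\quad(\lambda_i)=(1,1,1,\tfrac12,1,\tfrac12;\,\tfrac12),&
(|\omega_i|^2)&=(2,6,12,\tfrac{15}2,4,\tfrac32;\,\tfrac72).
\end{aligned}
\]
So $\Omega$ is $10/3$ and $15/2$, respectively, and again $|\omega_i|^2\le4\Omega$ for all $i$.
\end{proof}

\section{From the 3-fold to the elephant}

The next lemma is the main tool. It shows that a divisor over $X$ produces a divisor $C$ over $S$ for which $A(C)-1+\lambda(C)$ plays the role of the discrepancy.

\begin{lemma}\label{lem:adj}
Let $E$ be a divisor over $X$ with centre $P$. Put $a:=a(E)$ and $s:=\ord_ES$. Suppose that there is an effective $\Q$-Cartier $\Q$-divisor $B$ such that $(X,S+B)$ is plt and $E$ has log discrepancy at most $1$ for this pair.

Then there is a projective birational morphism $f\colon Y\to X$ from a normal variety whose exceptional locus is $E$, with $-E$ $\Q$-Cartier and $f$-ample. The strict transform $S_Y$ of $S$ is normal and $E\cap S_Y$ is a non-empty curve. If $C$ is a component of this curve and $c$ is its coefficient in $E|_{S_Y}$, then:
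\begin{enumerate}
\item $ac\ge A(C)-1+\lambda(C)$, where $A(C)$ is the log discrepancy over $S$;
\item if $a\le s$, then $a=s$ and $A(C)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add to $B$ a small multiple of a general hyperplane section through $P$, and then lower the coefficient of $S$ by a much smaller amount. This gives a klt pair for which $E$ has log discrepancy less than $1$. By \cite[Corollary~1.4.3]{BCHM10}, there is a $\Q$-factorial model over $X$ whose only exceptional divisor is $E$. It is of Fano type over $X$, so by \cite{BCHM10} the ample model $f\colon Y\to X$ of $-E$ exists. It does not contract $E$, since $-E$ is not $\Q$-linearly trivial over $X$. Every $f$-contracted curve is $E$-negative and so lies in $E$.

The crepant pullback of $(X,S+B)$ to $Y$ is plt and has an effective boundary. The divisors $E$, $K_Y=f^*K_X+aE$ and $S_Y=f^*S-sE$ are $\Q$-Cartier. Hence $(Y,S_Y)$ is plt and $S_Y$ is normal. Since $s>0$, the divisor $S_Y$ is ample on the projective surface $E$, so $E\cap S_Y$ is a non-empty curve.

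We use the structure of plt pairs in codimension two \cite[Proposition~16.6]{Kol92}. At the generic point of $C$, the variety $Y$ has a cyclic quotient singularity of some order $l\ge1$. There, $l$ times any Weil divisor is Cartier, and $C$ has coefficient $1-1/l$ in $\Diff_{S_Y}(0)$. Restricting
\[
K_Y+S_Y=f^*(K_X+S)+(a-s)E
\]
to $S_Y$ gives
\begin{equation}\label{eq:AC}
A(C)=\frac1l+(a-s)c .
\end{equation}
Since $S$ is Du Val, $A(C)\ge1$. This proves (2).

Let $S'$ be as in Definition~\ref{def:lambda}. The divisor $f^*S'-sE$ differs from $S_Y$ by a principal divisor, so it is an integral Weil divisor. Its support does not contain $S_Y$. Therefore the coefficient of $C$ in its restriction to $S_Y$ lies in $\frac1l\Z$. That coefficient is $\ord_CL-sc$, so
\[
\lambda(C)-sc\in\tfrac1l\Z .
\]
This number is less than $1$, because $\lambda(C)\le1$ and $sc>0$. Hence $\lambda(C)-sc\le1-1/l$. Together with \eqref{eq:AC}, this gives
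\[
ac=A(C)-\frac1l+sc\ge A(C)-1+\lambda(C).\qedhere
\]
\end{proof}

\begin{notation}\label{not:setup}
In Propositions~\ref{prop:min}, \ref{prop:cAx} and~\ref{prop:high}, $n$ is a positive rational number, $D_1,D_2$ are effective $\Q$-Cartier divisors without common components, and $E$ is a divisor with centre $P$ and discrepancy $a$ such that
\[
\ord_ED_1>na\qquad\text{and}\qquad\ord_ED_2>na .
\]
Each proposition asserts that $\mu_P(D_1,D_2)>\kappa n^2$. This assertion is unchanged when $D_1$, $D_2$ and $n$ are multiplied by the same positive integer. So we assume that $D_1$ and $D_2$ are principal, and write $\M$ for the pencil they span.
\end{notation}

\begin{proposition}\label{prop:min}
If $a=1/r$, then $\mu_P(D_1,D_2)>\kappa n^2$.
\end{proposition}

\begin{proof}
Since $rS$ is Cartier, $s\ge1/r=a$. So Lemma~\ref{lem:adj} applies with $B=0$. By part (2), $s=1/r$ and all exceptional curves of $S_Y\to S$ are crepant. Thus $\tilde S$ dominates $S_Y$.

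Let $Z$ be the pullback of $E|_{S_Y}$ to $\tilde S$, and let $C_i$ be a curve that is not contracted on $S_Y$. By part (1), $\langle Z,\omega_i\rangle\ge r\lambda_i$. The Cauchy--Schwarz inequality and \eqref{eq:omega} give
\[
|Z|^2\ge\frac{(r\lambda_i)^2}{|\omega_i|^2}\ge\frac1\Omega .
\]
From $E^2\cdot f^*S=0$ we obtain $sE^3=-E^2\cdot S_Y=|Z|^2$. Hence $E^3\ge r/\Omega$.

Let $T$ be a general hyperplane section of $X^\sharp$ through $P^\sharp$. The divisor $H:=\pi_*T$ is Cartier, being defined by the product of the $r$ conjugates of an equation of $T$. An extension of $\ord_E$ to $X^\sharp$ takes a value at least $1/r$ on each conjugate, so $\ord_EH\ge1$. By the projection formula, $\mu_P(D_1,D_2)=(D_1\cdot D_2\cdot H)_P$.

Let $N$ be sufficiently divisible. The ideal $f_*\mathcal O_Y(-NE)$ has Hilbert--Samuel multiplicity $N^3E^3$. It contains the powers of the equations of $D_1$, $D_2$ and $H$ that have order $N$ along $E$. Comparing multiplicities gives
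\[
(D_1\cdot D_2\cdot H)_P\ge\ord_ED_1\cdot\ord_ED_2\cdot\ord_EH\cdot E^3
>\frac{n^2}{r^2}\cdot\frac r\Omega=\kappa n^2.\qedhere
\]
\end{proof}

For type $cAx/2$, we use Lemma~\ref{lem:adj} for divisors of any discrepancy.

\begin{proposition}\label{prop:cAx}
If $P$ is of type $cAx/2$, then $\mu_P(D_1,D_2)>\kappa n^2=2n^2/m$.
\end{proposition}

\begin{proof}
First, we reduce to a statement on $S$. In the coordinates of Theorem~\ref{thm:class}, the equations of the preimages of elephants generate the ideal $(y,z,t)$. Since $x^2=-y^2-g(z,t)$, this ideal has the same order as the maximal ideal on every curve branch through $P^\sharp$. So we can choose the general elephant $S$ such that
\[
\mu_P(D_1,D_2)=(\pi^*D_1\cdot\pi^*D_2\cdot S^\sharp)_{P^\sharp}=2I,
\qquad I:=(D_1|_S\cdot D_2|_S)_P .
\]
We must show that $I>n^2/m$. The singularity $P\in S$ has order $4(m-2)$. If $(X,S+\frac1n\M)$ is not lc at $P$, then Lemma~\ref{lem:restrict} gives $I>n^2/(m-2)$ and we are done.

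So assume that this pair is lc near $P$. Choose a rational $\tau<1/n$ with $\tau\ord_E\M>a$. Then $(X,S+\tau\M)$ is plt and $E$ has log discrepancy less than $1$ for it. Apply Lemma~\ref{lem:adj}, where $B$ is $\tau$ times the average of many general members of $\M$. We obtain a divisor $C$ over $S$ such that
\begin{equation}\label{eq:ordC}
\ord_C(\M|_S)\ge c\,\ord_E\M>nac\ge n\bigl(A-1+\lambda(C)\bigr),\qquad A:=A(C).
\end{equation}
If $\lambda(C)=1$, then Lemma~\ref{lem:surface} again gives $I>n^2/(m-2)$. So let $\lambda(C)=1/2$. By \eqref{eq:ordC}, it suffices to prove
\begin{equation}\label{eq:goal}
\ord_C(\M|_S)^2\le m\,(A-\tfrac12)^2\,I .
\end{equation}

Next, we pass to the minimal resolution. Let $L_1,L_2$ be general members of $\M|_S$. Write their pullbacks to $\tilde S$ as $\tilde L_j+Z$, where $\tilde L_j$ is the strict transform. Then
\begin{equation}\label{eq:I}
I=|Z|^2+\sum_Q(\tilde L_1\cdot\tilde L_2)_Q ,
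\end{equation}
where $Q$ runs over the points of the exceptional locus. In the numbering of the proof of Lemma~\ref{lem:omega}, we have $\lambda_i=1/2$ only for $i=m-1$ and $i=m$. If $C$ is one of these two curves, then $A=1$ and $\langle Z,\omega_i\rangle^2\le\frac m4|Z|^2$. This proves \eqref{eq:goal}.

Finally, suppose that the centre of $C$ on $\tilde S$ is a point $Q$. We have
\[
\lambda(C)\equiv\sum_i\lambda_i\ord_CC_i\pmod\Z ,
\]
so $Q$ lies on $C_{m-1}$ or $C_m$, say on $C_m$. The only other exceptional curve that can contain $Q$ is $C_{m-2}$. Put
\[
p:=\ord_CC_m\ge1,\qquad q:=\ord_CC_{m-2}\ge0,\qquad\omega:=p\,\omega_m+q\,\omega_{m-2}.
\]
Since $C$ is centred at a smooth point of a normal crossing divisor, $A\ge p+q$ and $A\ge p+1$. Apply Lemma~\ref{lem:surface} at $Q$, and then the Cauchy--Schwarz inequality with \eqref{eq:I}:
\[
\begin{aligned}
\ord_C(\M|_S)&=\langle Z,\omega\rangle+\min_j\ord_C\tilde L_j\\
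&\le|\omega|\,|Z|+\frac A2\,(\tilde L_1\cdot\tilde L_2)_Q^{1/2}
\le\Bigl(|\omega|^2+\frac{A^2}4\Bigr)^{1/2}I^{1/2}.
\end{aligned}
\]
Using $\langle\omega_m,\omega_{m-2}\rangle=(m-2)/2$, we find
\[
|\omega|^2+\frac{A^2}4=(m-2)\Bigl(q+\frac p2\Bigr)^2+\frac{p^2}2+\frac{A^2}4 .
\]
Each of $q+p/2$, $p$ and $A/2$ is at most $A-1/2$. So the right-hand side is at most $m(A-1/2)^2$, which proves \eqref{eq:goal}.
\end{proof}

\section{The local inequality}

In the remaining cases, a divisor of non-minimal discrepancy can be handled on the index one cover.

\begin{proposition}\label{prop:high}
Suppose that $P$ is neither a cyclic quotient singularity nor of type $cAx/2$. In the setting of Notation~\ref{not:setup}, if $a>1/r$, then $\mu_P(D_1,D_2)>\kappa n^2$.
\end{proposition}

\begin{proof}
Write $a=e/\rho$ in lowest terms, so that $\rho$ divides $r$. Since $K_X+S$ is Cartier, $\ord_ES\equiv a\pmod\Z$. The cover $\pi$ is obtained by taking an $r$-th root of an equation of $rS$. Hence $E$ has ramification index $\rho$, and an extension $v$ of $\ord_E$ to $X^\sharp$ has value group $\frac1\rho\Z$. As $\pi$ is \'etale in codimension one, $v$ has log discrepancy $1+a$.

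Let $T$ be a general hyperplane section of $X^\sharp$ through $P^\sharp$. Then $v(T)\ge1/\rho$. Put
\[
\gamma:=\frac{1+a-1/\rho}{a}=1+\frac{\rho-1}e .
\]
The log discrepancy of $v$ for the pair $(X^\sharp,T+\frac\gamma n\pi^*\M)$ is less than $1+a-1/\rho-\gamma a=0$.

The surface $T$ is a small deformation of the hyperplane section $S^\sharp$. So it is Du Val, and its Dynkin diagram is a subdiagram of that of $S^\sharp$. In particular, its order is at most the order $g$ of $S^\sharp$. Lemma~\ref{lem:restrict} gives
\[
\mu_P(D_1,D_2)>\frac{4}{\gamma^2g}\,n^2 .
\]

We now bound $\gamma$. If $\rho<r$, then $\gamma\le\rho\le r/2$. If $\rho=r$, then $e\ge2$, and $e\ge3$ when $r=4$. Therefore $\gamma\le(r+1)/2$ in all cases, and $\gamma\le2$ when $r=4$. It remains to compare with $\kappa$:
\begin{itemize}
\item for $cA/r$ with $k\ge2$, we have $g=k$ and
$\frac4{\gamma^2g}\ge\frac{16}{(r+1)^2k}\ge\frac{16}{3r^2k}\ge\kappa$ by Lemma~\ref{lem:omega};
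\item for $cAx/4$, we have $g=m-2$ and $\frac4{\gamma^2g}\ge\frac1{m-2}>\frac1m$;
\item for $cD/2$, we have $g=2(m-2)$ and $\frac4{\gamma^2g}\ge\frac8{9(m-2)}>\frac1{2m-6}$, since $m\ge6$;
\item for $cD/3$, we have $g=8$ and $\frac4{\gamma^2g}\ge\frac18>\frac1{10}$;
\item for $cE/2$, we have $g=24$ and $\frac4{\gamma^2g}\ge\frac2{27}>\frac1{15}$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:main}
Let $P\in X$ be a non-Gorenstein terminal 3-fold point, not necessarily $\Q$-factorial, and let $\kappa$ be as in Table~\ref{tab:main}. Let $\M$ be a mobile linear system of $\Q$-Cartier Weil divisors and let $n$ be a positive rational number. If $(X,\frac1n\M)$ is not canonical at $P$, then general members $D_1,D_2\in\M$ satisfy
\[
\mu_P(D_1,D_2)>\kappa n^2 .
\]
\end{theorem}

\begin{proof}
Choose an exceptional divisor $E$ whose centre contains $P$, with $\ord_E\M>n\,a(E)$.

Suppose that the centre is a curve $\Gamma$. Since $X$ is smooth at the generic point of $\Gamma$, we have $\mult_\Gamma\M>n$. So $\Gamma$ has coefficient greater than $n^2$ in $D_1\cdot D_2$, and $\mu_P(D_1,D_2)>n^2$. This suffices, because $\kappa\le1$ in every row of Table~\ref{tab:main}.

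Suppose that the centre is $P$. If $P$ is a cyclic quotient singularity, we may assume $a(E)=1/r$ by Theorem~\ref{thm:kawamata}. In all cases $a(E)$ is a positive multiple of $1/r$, so one of Propositions~\ref{prop:min}, \ref{prop:cAx} and~\ref{prop:high} applies.
\end{proof}

Combining this with the method of isolating classes of \cite{CPR00} gives the following criterion.

\begin{corollary}\label{cor:exclude}
Let $X$ be a $\Q$-factorial terminal Fano 3-fold and let $P\in X$ be a point of index $r\ge2$. Suppose that $P$ is an isolated point of an intersection of effective Weil divisors $T_j\equiv-l_jK_X$, where $l_j\le l$ for all $j$. If
\[
r\,l\,(-K_X)^3\le\kappa ,
\]
then $(X,\frac1n\M)$ is canonical at $P$ for every mobile linear system $\M\equiv-nK_X$.
\end{corollary}

\begin{proof}
The divisors $\pi^*T_j$ are Cartier by \cite[Lemma~5.1]{Kaw88}. For each irreducible curve $\Gamma\ni P$, some $T_j$ does not contain $\Gamma$. Hence
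\[
l\,(-K_X\cdot\Gamma)\ge T_j\cdot\Gamma\ge\tfrac1r\mult_{P^\sharp}\pi^*\Gamma .
\]
Let $D_1,D_2\in\M$ be general. Summing over the components of the cycle $D_1\cdot D_2$, and using that $-K_X$ is ample, we obtain
\[
\mu_P(D_1,D_2)\le r\,l\,n^2(-K_X)^3\le\kappa n^2 .
\]
Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Optimality}

The examples use weighted valuations of discrepancy $1/r$, of the kind studied by Hayakawa \cite{Hay99,Hay00}.

\begin{construction}\label{con:examples}
Fix a row of Table~\ref{tab:main} and values of its parameters. Take $f_0$, $f_1$, the weights $(w_1,w_2,w_3)$ of $(x,y,t)$ and the integer $d$ from Table~\ref{tab:ex}. In the first row, $i\equiv\alpha\pmod r$ is chosen to attain the minimum that defines $\kappa$.

\begin{table}[h!]
\centering
\caption{Extremal examples\label{tab:ex}}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccccc}
\toprule
type & $f_0$ & $f_1$ & $(w_1,w_2,w_3)$ & $d$\\
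\midrule
$cA/r$ & $xy+t^k$ & $0$ & $(i,\,rk-i,\,r)$ & $rk$\\
$cAx/2$ & $y^2+xt^{m-2}$ & $x^2$ & $(m,\,m-1,\,1)$ & $2m-2$\\
$cAx/4$ & $y^2+t^{m-2}$ & $x^2$ & $(m,\,m-2,\,2)$ & $2m-4$\\
$cD/2$ & $x^2+y^2t$ & $t^{m/2}$ & $(m-1,\,m-3,\,4)$ & $2m-2$\\
$cD/3$ & $x^2+t^3$ & $y^3$ & $(6,5,4)$ & $12$\\
$cE/2$ & $x^2+y^3$ & $t^4$ & $(9,6,5)$ & $18$\\
\bottomrule
\end{tabular}
\end{table}

In every row, $f_0$ is irreducible and weighted homogeneous of weight $d$, and $f_1$ is zero or has weight $d+r$. Moreover,
\begin{equation}\label{eq:weights}
w_1+w_2+w_3-d=r,\qquad\frac d{w_1w_2w_3}=\kappa .
\end{equation}
Choose a large integer $N\equiv d\pmod r$ and define
\[
X^\sharp:=\{f_0+f_1+z^N=0\}\subset\C^4_{x,y,t,z},\qquad
X:=X^\sharp\big/\tfrac1r(w_1,w_2,w_3,1).
\]
Let $P\in X$ be the image of the origin.
\end{construction}

The point $P$ is terminal of the stated type. Indeed, after permuting the coordinates and changing the generator of the group, it is one of the normal forms of \cite[(6.1), (6.4)]{Rei87}. For $cAx/2$, one first completes the square in $x$. The preimage of a general elephant is locally a graph $z=\varphi(x,y,t)$ with $\varphi(0)=0$. By finite determinacy, it has the same Du Val type as $\{f_0+f_1=0\}$ once $N$ is large. So $P$ also has the prescribed parameters.

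\begin{theorem}\label{thm:optimal}
For every row of Table~\ref{tab:main} and all values of its parameters, Theorem~\ref{thm:main} becomes false if $\kappa$ is replaced by any larger constant.
\end{theorem}

\begin{proof}
Let $P\in X$ be as in Construction~\ref{con:examples}. First, we find a divisor of discrepancy $1/r$. The invariant rational functions
\[
x':=x/z^{w_1},\qquad y':=y/z^{w_2},\qquad t':=t/z^{w_3},\qquad u:=z^r
\]
generate the function field of $X$. They identify $X$ birationally with the hypersurface
\[
F':=f_0(x',y',t')+u\,f_1(x',y',t')+u^{(N-d)/r}=0 .
\]
Since $f_0$ is irreducible, $u=0$ defines a prime divisor $E$ on this hypersurface, with uniformiser $u$. Its centre on $X$ is $P$.

Put $F:=f_0+f_1+z^N$, so that $F=z^dF'$. By the first equality in \eqref{eq:weights}, a generator of the canonical sheaf of $X^\sharp$ is
\[
\Res\frac{dx\wedge dy\wedge dt\wedge dz}{F}
=\frac zr\,\Res\frac{dx'\wedge dy'\wedge dt'\wedge du}{F'} .
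\]
Its $r$-th power therefore vanishes to order $1$ along $E$. Hence $a(E)=1/r$.

Next, let $\nu$ be a positive multiple of $rw_1w_2w_3$. Let $h_1,h_2\in\C[x,y,t]$ be general weighted homogeneous polynomials of weight $\nu$. They are invariant, so they are functions on $X$, and $\ord_Eh_j\ge\nu/r$. The weighted initial forms of $f_0+f_1$, $h_1$ and $h_2$ are $f_0$, $h_1$ and $h_2$, and the origin is their only common zero. By the weighted B\'ezout formula and \eqref{eq:weights},
\[
\dim_\C\C\{x,y,t\}/(f_0+f_1,h_1,h_2)=\frac{d\,\nu^2}{w_1w_2w_3}=\kappa\nu^2 .
\]
In particular, $h_1$ and $h_2$ span a mobile pencil $\M$ near $P$. Intersecting with the Cartier divisor $\{z=0\}\subset X^\sharp$ shows that general members of $\M$ satisfy $\mu_P(D_1,D_2)\le\kappa\nu^2$.

Finally, for every positive rational $n<\nu$ we have $\ord_E\M>n\,a(E)$, so $(X,\frac1n\M)$ is not canonical at $P$. Given $\kappa'>\kappa$, choose $n<\nu$ so close to $\nu$ that $\kappa'n^2>\kappa\nu^2$. Then $\mu_P(D_1,D_2)<\kappa'n^2$.
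\end{proof}

\end{document}
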